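\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\newcommand\Oc{\mathcal{O}}
\newcommand\Ic{\mathcal{I}}
\newcommand\Kc{\mathcal{K}}
\newcommand\Mc{\mathcal{M}}
\newcommand\Nc{\mathcal{N}}
\newcommand\mx{\mathfrak{m}}
\newcommand\Q{\mathbb{Q}}
\newcommand\Pb{\mathbb{P}}
\newcommand\Coh{\operatorname{H}}

\title{Pluricanonical embeddings of stable surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(X,\Delta)$ be a complex stable log surface with reduced
boundary and let $I$ be a positive integer such that
$I(K_X+\Delta)$ is Cartier. When $X$ is the canonical model of a
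smooth surface of general type, Bombieri's theorem says that $5K_X$
is very ample. We prove that $mI(K_X+\Delta)$ is very ample for
every $m\geq 5$, whatever the singularities, the number of
components and the index. This bound is optimal and replaces the
bound $m\geq 8$ of Liu and Rollenske. When $I=1$ and every component
has degree at least two, we also determine exactly when
$4(K_X+\Delta)$ is very ample.
\end{abstract}

\maketitle

\section{Introduction}

The search for the first multiple of the canonical divisor that
embeds the canonical model $X$ of a surface of general type has a
long history. After the work of Kodaira \cite{Kod}, Bombieri
\cite{Bo} proved in 1973 that $mK_X$ is very ample for all $m\geq 5$,
and that $4K_X$ is very ample as soon as $K_X^2\geq 2$. Reider
\cite{Re} recovered these results by means of rank two vector
bundles, and Catanese, Franciosi, Hulek and Reid \cite{CFHR} deduced
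them from an embedding criterion for reducible curves.

Canonical models degenerate to the stable surfaces of Koll\'ar and
Shepherd-Barron \cite{KSB}, which, together with Alexeev's
boundedness theorem \cite{Al}, compactify their moduli spaces. A
stable surface may be reducible, its canonical divisor need not be
Cartier, and it may have points of arbitrarily large multiplicity.
The same is true of stable log surfaces $(X,\Delta)$, where a
reduced boundary is allowed. If $I(K_X+\Delta)$ is Cartier, one then
asks for the least $m_0$ such that $mI(K_X+\Delta)$ is always very
ample for $m\geq m_0$.

For normal surfaces there are Reider-type theorems due to Sakai
\cite{Sa2}, Kawachi and Ma\c{s}ek \cite{KaM} and Langer \cite{Lan}.
The question for all stable log surfaces was studied by Liu and
Rollenske \cite{LR}. They showed that $mI(K_X+\Delta)$ has no base
points for $m\geq 4$, and that it is very ample for $m\geq 8$, or
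for $m\geq 6$ if $I\geq 2$. They reached $m=5$ under additional
hypotheses, for instance for semi-canonical singularities. Fujino
\cite{Fu} extended the freeness theorem to more general semi-log
canonical pairs, and Franciosi, Pardini and Rollenske \cite{FPR}
described the canonical rings of Gorenstein stable surfaces with
$K_X^2=1$ and $p_g>0$. As far as we know, the general answer has
remained $5\leq m_0\leq 8$.

In this paper we prove that $m_0=5$, so that Bombieri's theorem
holds unchanged for all stable log surfaces (Theorem \ref{t:main}).
His statement about $4K_X$ extends to the case $I=1$ with exactly one
exception, caused by a rational curve of degree one with a triple
point. We work over the complex numbers.

The main difficulty is to separate tangent vectors at a point of
large multiplicity, because the local term in a Reider-type
criterion grows with the multiplicity. We show that, up to a bounded
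error, this term depends only on the discrepancy divisor, and we
bound that divisor globally by the cone theorem. The contents are as
follows.

In the second section we fix the notation, state the theorem and
recall how $X$ is glued from its normalization. The third section
treats the curve $Z$ formed by the boundary and the non-normal
locus. There we check the inequalities of \cite{CFHR} on every
subcurve of $Z$ (Proposition \ref{p:curve}).

The fourth section is local. We compare the square of the maximal
ideal of a point with ideals defined by divisors on a resolution
(Proposition \ref{p:square}), and we bound the genus of the cycle of
the maximal ideal (Proposition \ref{p:genus}). Statements of this
kind go back to Laufer \cite{Lau} for minimally elliptic points and
to Shepherd-Barron \cite{SB} for degenerate cusps. We obtain them
for all points at once from a Koszul complex, used as in \cite{Li}.

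In the fifth section we prove the required vanishing theorem. Its
starting point, Lemma \ref{l:sakai}, is Sakai's method of Zariski
decomposition \cite{Sa2}. The new steps are Lemma \ref{l:nef} and
Proposition \ref{p:vanishing}. The proof of the theorem is completed
in subsection \ref{ss:proof}. We do not treat boundaries with
fractional coefficients, and we do not claim that $5$ is optimal for
each fixed $I\geq 2$.

\section{Stable log surfaces}

Let $X$ be a reduced projective scheme of pure dimension two which
satisfies $S_2$ and has at most ordinary double points in
codimension one. Let $\Delta$ be a reduced curve on $X$, possibly
empty, with no component in the singular locus. We denote by
$\pi\colon\bar X\to X$ the normalization, by $\bar D\subset\bar X$
the conductor and by $\bar\Delta$ the strict transform of $\Delta$,
and we put
$$D=\bar D+\bar\Delta,\qquad Z=\pi(D),$$
where $Z$ has its reduced structure.

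\begin{definition}{\rm The pair $(X,\Delta)$ is a {\it stable log
surface} if $K_X+\Delta$ is $\Q$-Cartier and ample and $(\bar X,D)$
is log canonical.}
\end{definition}

{\bf Notation:} From now on $(X,\Delta)$ is a stable log surface,
$I$ is a positive integer such that
$$L=I(K_X+\Delta)$$
is Cartier, and $a=1/I$. All pullbacks of $L$ are again denoted by
$L$. When $I=1$, a {\it triple line} is an irreducible component of
$Z$ which is rational, has $L$-degree one and has a point with three
branches.

\begin{theorem}\label{t:main}
Let $(X,\Delta)$ be a stable log surface.

a) The divisor $mI(K_X+\Delta)$ is very ample for every $m\geq 5$.

b) Assume that $I=1$ and that $(K_X+\Delta)^2\geq 2$ on every
irreducible component of $X$. Then $4(K_X+\Delta)$ is very ample if
and only if there is no triple line.
\end{theorem}

The proof occupies the rest of the paper. The next two examples show
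that neither the bound in a) nor the exception in b) can be removed.

\begin{example}{\rm A general hypersurface of degree $10$ in
$\Pb(1,1,2,5)$ is a canonical model with $K_X=\Oc_X(1)$. The sections
of $4K_X$ do not involve the variable of weight $5$, so that the
$4$-canonical map has degree two. This is the classical surface with
$K_X^2=1$ and $p_g=2$ (see \cite{Bo}).}
\end{example}

\begin{example}{\rm This is a variant of the gluing constructions in
\cite{LR}. Let $\bar X=\Pb^1\times\Pb^1$ and let $\bar D$ be the
union of the lines $H_i=\Pb^1\times\{i\}$ and $V_i=\{i\}\times\Pb^1$
for $i=0,1,2$. Every ordered pair of digits occurs exactly once in
the cyclic word $001021122$. Hence there is a unique isomorphism
$H_i\to V_i$ that sends $(j,i)$ to $(i,k)$ whenever $j,i,k$ are
consecutive in this word. By \cite[Theorem 5.13]{Ko} these
isomorphisms glue $\bar X$ into a stable surface $X$. The nine nodes
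of $\bar D$ become a single degenerate cusp, so that $X$ is
Gorenstein, and $K_X^2=2$. The three components of $Z$ are triple
lines, and therefore $4K_X$ is not very ample.}
\end{example}

\subsection{Normalization and gluing}\label{ss:gluing}
We will use the following standard facts, for which we refer to
\cite[Section 5.1 and Theorem 2.31]{Ko} and \cite[Section 4.1]{KM}.

\begin{enumerate}
\item[(G1)] One has $\pi^*(K_X+\Delta)=K_{\bar X}+D$. The
normalization $\tilde D$ of $\bar D$ carries an involution $\tau$
with finitely many fixed points. The fibers of $\pi$ are the
equivalence classes generated by $\tau$, and $\Oc_X$ consists of the
functions on $\bar X$ whose pullback to $\tilde D$ is
$\tau$-invariant. In particular $\Ic_Z=\pi_*\Oc_{\bar X}(-D)$.
\item[(G2)] The different on $\tilde D$ is $\tau$-invariant. A
section of $\omega_{\bar X}(D)$ descends to $\omega_X(\Delta)$ if and
only if its residue along $\tilde D$ is $\tau$-anti-invariant.
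\item[(G3)] The curve $D$ has only nodes. At a node of $D$ the pair
$(\bar X,D)$ is analytically a toric surface with its boundary, and
the exceptional curves of the minimal resolution have discrepancy
$-1$.
\item[(G4)] The singularities of $\bar X$ are rational, except for
simple elliptic points and cusps. These do not lie on $D$, are
Gorenstein and have geometric genus one.
\end{enumerate}

Let $Y_0$ be the surface obtained by taking the minimal resolution
of $\bar X$ and blowing up the nodes of $D$ at which $\bar X$ is
smooth. Let $D_0$ be the strict transform of $D$. A curve is called
{\it exceptional} if it is contracted to a point of $X$. There is an
exceptional $\Q$-divisor $B_0$ such that $K_{Y_0}+D_0+B_0$ is the
pullback of $K_X+\Delta$. Thus
\begin{equation}\label{e:crepant}
K_{Y_0}+D_0+B_0\equiv aL .
\end{equation}

Since $K_{Y_0}+D_0$ is nonnegative on all exceptional curves, $B_0$
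is effective, and over a point of $\bar X$ it either vanishes or
contains all the exceptional curves. It does not vanish on
exceptional curves that meet $D_0$. The pair $(Y_0,D_0+B_0)$ is log
canonical, so that $B_0$ has coefficients at most $1$ and $D_0$ is
smooth. Thus $D_0$ is the normalization of $D$ and contains
$\tilde D$.

A {\it branch at $p\in X$} is a point of $D_0$ lying over $p$, and
its {\it weight} is its coefficient in the different $B_0|_{D_0}$.
Weights lie in $[0,1]$, and by (G3) they are equal to $1$ over the
nodes of $D$. Let $G_p$ be the graph whose vertices are the points
of $\pi^{-1}(p)$ and whose edges are the pairs of distinct branches
at $p$ exchanged by $\tau$.

\begin{lemma}\label{l:branches}
Let $p\in Z$. The graph $G_p$ is a path or a cycle and all its
vertices lie on $D$. All the branches at $p$ have the same weight.
If this weight is less than $1$, there are at most two branches and
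they form a single $\tau$-orbit or a single point over $\bar\Delta$.
\end{lemma}

\begin{proof} The graph is connected by (G1), and each vertex
carries at most two branches by (G3). Two branches exchanged by
$\tau$ have the same weight by (G2), and two branches at the same
vertex have weight $1$. The assertions follow.
\end{proof}

We shall also use surfaces $Y$ obtained from $Y_0$ by a sequence of
blow-ups $\sigma\colon Y\to Y_0$. We write $f\colon Y\to X$ for the
natural map and $D_Y$ for the strict transform of $D_0$, and we
define the exceptional $\Q$-divisor $B_Y$ by $K_Y+D_Y+B_Y\equiv aL$.
Its coefficients are at most $1$. The part of an exceptional divisor
$E$ that lies over $p\in X$ is denoted by $E^p$. For a $\Q$-divisor
$C$ on $Y$ we put
$$q(C)=(K_Y+D_Y+C)\cdot C,$$
and $q_0$ denotes the same function on $Y_0$. If $C$ is exceptional
and lies over $p$, then $q(C)=C\cdot(C-B_Y^p)$.

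\section{The boundary and the non-normal locus}

By a subcurve of $Z$ we mean a nonempty union of irreducible
components with its reduced structure. The following lemma is the
reduced case of the curve embedding theorem
\cite[Theorem 1.1]{CFHR}. We recall its short proof.

\begin{lemma}\label{l:cfhr}
Let $H$ be a line bundle on $Z$ such that
$\deg H|_T\geq 3-2\chi(\Oc_T)$ for every subcurve $T$. Then $H$ is
very ample.
\end{lemma}

\begin{proof} Otherwise $\Coh^1(Z,\Ic_\eta\otimes H)\neq 0$ for a
subscheme $\eta$ of length two, and by duality there is a nonzero
map $\Ic_\eta\otimes H\to\omega_Z$. Let $T$ be the support of its
image. The image is isomorphic to $\Ic_\eta\Oc_T\otimes H$ and has
finite colength in $\omega_T$. Hence
$\chi(\Oc_T)+\deg H|_T-2\leq-\chi(\Oc_T)$, against the hypothesis.
\end{proof}

\begin{proposition}\label{p:curve}
The restriction of $mL$ to $Z$ is very ample for $m\geq 5$. If
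$I=1$, the restriction of $4L$ is very ample if and only if there is
no triple line.
\end{proposition}

\begin{proof} Extend $\tau$ to $D_0$ by the identity outside
$\tilde D$. The normalization of $Z$ is $Z^\nu=D_0/\tau$. By (G1) and
(G3), the functions on $Z$ are those functions on $Z^\nu$ that are
constant on the fibers of $Z^\nu\to Z$. The same description then
holds for every subcurve. Let us say that a point of $Z$ is marked
if its branches have weight $1$. By Lemma \ref{l:branches}, every
other point has a single preimage in $Z^\nu$.

Let $\Gamma$ be a component of $Z^\nu$, of genus $g_\Gamma$ and
$L$-degree $d_\Gamma\geq 1$, with $n_\Gamma$ points lying over marked
points. We restrict \eqref{e:crepant} to the preimage of $\Gamma$ in
$D_0$ and apply Hurwitz's formula, to obtain
$$2g_\Gamma-2+n_\Gamma\leq a\,d_\Gamma\leq d_\Gamma .$$
Therefore
\begin{equation}\label{e:component}
2g_\Gamma-2+2n_\Gamma\leq 2d_\Gamma+2-2g_\Gamma\leq 4d_\Gamma ,
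\end{equation}
and the two ends are equal only if $g_\Gamma=0$, $d_\Gamma=1$ and
$n_\Gamma=3$.

Now let $T$ be a subcurve of $L$-degree $d$ containing $s$ marked
points. Summing over its components we have
$$-2\chi(\Oc_T)=\sum_\Gamma(2g_\Gamma-2+2n_\Gamma)-2s .$$
If $s=0$, then $3-2\chi(\Oc_T)\leq d+3\leq 4d$. If $s\geq 1$, then
\eqref{e:component} gives $3-2\chi(\Oc_T)\leq 4d+1\leq 5d$. The value
$4d+1$ is attained only if $s=1$ and all the components of $T$ are
rational of degree one with three branches at the marked point.
Lemma \ref{l:cfhr} now gives the very ampleness in both cases.

Finally, a triple line has embedding dimension at least $3$ at its
singular point, whereas $4L$ has at most $5-2=3$ independent sections
on it. Thus $4L$ does not embed it.
\end{proof}

\section{The maximal ideal of a point}\label{s:local}

In this section $p$ is a point of $X$ and $\mx\subset\Oc_{X,p}$ is
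its maximal ideal. We obtain $Y$ from $Y_0$ by successively blowing
up the points where the ideal generated by $\mx$ is not invertible.
Then
$$\mx\Oc_Y=\Oc_Y(-F),$$
where $F$ is an effective divisor containing all the curves over $p$,
and $-F$ is nonnegative on these curves. The multiplicity of $X$ at
$p$ is $e=-F^2$. All direct images on $X$ are localized at $p$.

\subsection{A glued resolution}
Let $\tilde X$ be the scheme obtained by pinching $Y$ along the
finite map $\tilde D\to\tilde D/\tau$ (see
\cite[Th\'eor\`eme 5.4]{Fe}). The map $f$ factors into a finite map
$\nu\colon Y\to\tilde X$ and a proper map $g\colon\tilde X\to X$, and
there is an exact sequence
\begin{equation}\label{e:glue}
0\to\Oc_{\tilde X}\to\nu_*\Oc_Y\to\Mc\to 0 ,
\end{equation}
where $\Mc$ is the line bundle on $\tilde D/\tau$ of anti-invariant
functions on $\tilde D$. By (G1) we have
$g_*\Oc_{\tilde X}=\Oc_{X,p}$.

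The ideal $\Nc=\mx\Oc_{\tilde X}$ is invertible. Indeed, a general
$x\in\mx$ generates $\Oc_Y(-F)$ at the preimages of a given point of
$\tilde X$, and for any $x'\in\mx$ the function $x'/x$ is regular
there and $\tau$-invariant on $\tilde D$. We have
$\nu^*\Nc=\Oc_Y(-F)$ and $g_*\Nc=\mx$.

\begin{definition}{\rm The point $p$ is {\it elliptic} if it is a
simple elliptic point or a cusp, or if $G_p$ is a cycle.}
\end{definition}

\begin{lemma}\label{l:elliptic}
The module $R^1g_*\Oc_{\tilde X}$ has length $1$ if $p$ is elliptic
and vanishes otherwise. An elliptic point is Gorenstein and does not
lie on $\Delta$.
\end{lemma}

\begin{proof} From \eqref{e:glue} we get an exact sequence
$$\pi_*\Oc_{\bar X}\to g_*\Mc\to R^1g_*\Oc_{\tilde X}\to
R^1f_*\Oc_Y\to 0 .$$
Since $D$ is nodal, the image of the first map contains all the
anti-invariant functions that vanish at the branches. An
anti-invariant function vanishes at the fixed points of $\tau$, so
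that its values at the branches form a $1$-cochain of $G_p$. The
cokernel of the first map is therefore $\Coh^1(G_p,\mathbb{C})$. The
first assertion follows from (G4) and Lemma \ref{l:branches}.

For the second one it remains to consider a cycle, that is, a
degenerate cusp. Then every point of $\pi^{-1}(p)$ is a node of
$\bar D$, so that $p\notin\Delta$. By (G3), $\omega_{\bar X}(\bar D)$
has a generator near $\pi^{-1}(p)$. Its residue $\rho$ along
$\tilde D$ has simple poles, with opposite residues at the two
branches of each node. Going round the cycle, we can rescale the
generator so that these residues are also opposite along each edge.
The function $(\rho-\tau^*\rho)/2\rho$ has value $1$ at all the
branches, so it comes from a unit on $\bar X$. After multiplication
by this unit the generator descends to $X$ by (G2), and it generates
$\omega_X$ at $p$.
\end{proof}

\subsection{The square of the maximal ideal}
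Two general elements $x,y\in\mx$ generate $\Nc$ along the curve
$g^{-1}(p)$, and the zero locus of $x$ as a section of $\Nc$ meets
this curve in finitely many points. Hence
\begin{equation}\label{e:surj}
x\colon R^1g_*\Oc_{\tilde X}\to R^1g_*\Nc\quad\text{is surjective,}
\end{equation}
and the Koszul complex
$0\to\Oc_{\tilde X}\to\Nc^{\oplus 2}\to\Nc^2\to 0$ gives
\begin{equation}\label{e:koszul}
g_*\Nc^2/(x,y)\mx\simeq
\ker\big(R^1g_*\Oc_{\tilde X}\to(R^1g_*\Nc)^{\oplus 2}\big).
\end{equation}

\begin{lemma}\label{l:power}
Assume that $p$ is not an elliptic point of multiplicity two. Then
$g_*\Nc^2=\mx^2$ and $R^1g_*\Nc=0$.
\end{lemma}

\begin{proof} We have $(x,y)\mx\subset\mx^2\subset g_*\Nc^2$. If $p$
is not elliptic, the result follows from Lemma \ref{l:elliptic},
\eqref{e:surj} and \eqref{e:koszul}.

Let $p$ be elliptic with $e\geq 3$. The ring $\Oc_{X,p}/(x,y)$ is
Gorenstein of length $e$. If $\mx^2=(x,y)\mx$, its socle would have
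length $e-1\geq 2$, which is impossible. Both sides of
\eqref{e:koszul} therefore have length exactly one. It follows that
$\mx^2=g_*\Nc^2$ and that the surjection \eqref{e:surj} is zero.
\end{proof}

We will use Sakai's form of the vanishing theorem for surfaces
\cite{Sa1}, which needs no normal crossing hypothesis. Let $M$ be a
$\Q$-divisor on $Y$. If $M$ is nonnegative on the exceptional curves,
then $R^1f_*\Oc_Y(K_Y+\lceil M\rceil)=0$. If $M$ is nef and big, then
$\Coh^1(Y,K_Y+\lceil M\rceil)=0$.

\begin{proposition}\label{p:square}
a) If $p$ is not an elliptic point of multiplicity two, then
$f_*\Oc_Y(-D_Y-2F)\subset\mx^2$.

b) If $p$ is elliptic, then
$f_*\Oc_Y(-D_Y-\lfloor B_Y\rfloor-2F)\subset\mx^2$.
\end{proposition}

\begin{proof} a) Since $\nu_*\Oc_Y(-D_Y)\subset\Oc_{\tilde X}$, the
left-hand side is contained in $g_*\Nc^2$, and Lemma \ref{l:power}
applies.

b) Put $N=D_Y+\lfloor B_Y\rfloor$. Since
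$-N=K_Y+\lceil-(K_Y+D_Y+B_Y)\rceil$, we have $R^1f_*\Oc_Y(-N)=0$. The
Koszul complex of $x,y$ on $Y$, twisted by $-N$, then gives
$$f_*\Oc_Y(-N-2F)=(x,y)f_*\Oc_Y(-N-F)\subset\mx\cdot f_*\Oc_Y(-N).$$
Finally $f_*\Oc_Y(-N)\subset\mx$, because either $p\in Z$, or $p$ is
a simple elliptic point or a cusp and $B_Y^p$ has a component with
coefficient $1$.
\end{proof}

\subsection{The genus of the cycle of the maximal ideal}
Since $F\geq B_Y^p$ and $-F$ is nonnegative on the exceptional
curves, every connected component $F'$ of $F$ satisfies
$q(F')=F'\cdot(F-B_Y^p)\leq 0$. The sum of these numbers is $q(F)$.

\begin{proposition}\label{p:genus}
Assume that $p$ is not an elliptic point of multiplicity two. Then
$q(F)\geq-2$. If moreover $I=1$ and $B_0^p\neq 0$, then $q(F)=0$.
\end{proposition}

\begin{proof} By Lemmas \ref{l:elliptic} and \ref{l:power}, the
number $\chi=\chi(\Oc_{\tilde X}/\Nc)$ is $0$ if $p$ is elliptic and
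$1$ otherwise. On the other hand, \eqref{e:glue} gives
$$\chi=\chi(\Oc_F)-\tfrac12\tilde D\cdot F
=-\tfrac12(K_Y+\tilde D+F)\cdot F .$$
Writing $D_Y=\tilde D+\Delta_Y$, we obtain
\begin{equation}\label{e:genus}
q(F)=-2\chi+\Delta_Y\cdot F\geq-2 .
\end{equation}

Suppose now that $I=1$ and $B_0^p\neq 0$. It is enough to show that
$q(F)\geq 0$, and this is clear if $p$ is elliptic. Otherwise
$p\in Z$, since a normal rational Gorenstein point off $\Delta$ has
$B_0^p=0$. Thus $G_p$ is a path.

The divisor $B_0$ is integral, so some branch at $p$ has weight $1$,
and by Lemma \ref{l:branches} they all have. If $B'$ is the part of
$B_0$ over a vertex of $G_p$, the number of branches at this vertex
is then
$$D_0\cdot B'=-(K_{Y_0}+B')\cdot B' .$$
This number is even and positive, and so it equals $2$. As $G_p$ is
a path, exactly two branches do not belong to an edge. Neither is a
fixed point of $\tau$ on $\tilde D$. Indeed, the residue of a local
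generator of $\omega_X(\Delta)$ has a simple pole at every branch of
weight $1$, and an anti-invariant form cannot have a simple pole at
a fixed point. Both branches therefore lie on $\Delta_Y$. Hence
$\Delta_Y\cdot F\geq 2$, and \eqref{e:genus} gives $q(F)\geq 0$.
\end{proof}

\section{Pluricanonical embeddings}

Throughout this section we assume that one of the following two
conditions holds:
\begin{enumerate}
\item[(A)] $m\geq 5$;
\item[(B)] $m=4$, $I=1$, $L^2\geq 2$ on every component of $X$, and
there is no triple line.
\end{enumerate}
We put $t=m-a$. We also put $\gamma=3$ if $I=1$ and (A) holds, and
$\gamma=2$ in all other cases.

\subsection{Preliminary results}
Let $Y$ be any surface as in subsection \ref{ss:gluing}. For an
exceptional $\Q$-divisor $W$ on $Y$ we consider the sheaf
$$\Kc_W=f_*\Oc_Y(-D_Y-\lfloor B_Y+W\rfloor).$$
It has finite colength in $\Ic_Z$ and is a direct sum over the
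connected components of $Y$. To prove that
$\Coh^1(X,\Kc_W(mL))=0$ we can therefore treat one component at a
time. In this subsection and the next one we fix a component, we
restrict all divisors and sheaves to it without changing the
notation, and we write $\ell=L^2\geq 1$.

\begin{lemma}\label{l:sakai}
Assume that $-W^2<t^2\ell$ and $\Coh^1(X,\Kc_W(mL))\neq 0$. Then there
is an effective $\Q$-divisor $C$ on $Y$ with the following
properties.
\begin{enumerate}
\item The coefficient of a curve in $C$ is an integer whenever its
coefficient in $B_Y+W$ is an integer.
\item The integer $d=L\cdot C$ satisfies $1\leq d<t\ell/2$.
\item If $V$ is the exceptional $\Q$-divisor such that $C-V$ is
orthogonal to all exceptional curves, then
$$td-\frac{d^2}{\ell}\leq W\cdot V+V^2 .$$
\end{enumerate}
\end{lemma}

\begin{proof} Put $M=mL-K_Y-D_Y-B_Y-W\equiv tL-W$, so that
$$\Kc_W(mL)=f_*\Oc_Y(K_Y+\lceil M\rceil).$$
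We have $M^2>0$ and $M\cdot L>0$, so $M$ is big. Let $P$ be the
positive part of its Zariski decomposition. Since
$\Coh^1(K_Y+\lceil P\rceil)=0$, we can choose a minimal integral
divisor $C_1$ such that
$$0\leq C_1\leq\lceil M\rceil-\lceil P\rceil,\qquad
\Coh^1(Y,K_Y+\lceil M\rceil-C_1)=0 .$$
It is supported on the negative part of $M$. If $C_1$ were
exceptional or zero, $f_*\Oc_Y(K_Y+\lceil M\rceil-C_1)$ would be a
subsheaf of finite colength of $\Kc_W(mL)$ with vanishing $\Coh^1$,
which contradicts the hypothesis. Hence $L\cdot C_1\geq 1$.

Let $\Gamma$ be a component of $C_1$. If
$(\lceil M\rceil-C_1)\cdot\Gamma>0$, the sheaf
$\omega_\Gamma(\lceil M\rceil-C_1)$ has no $\Coh^1$, and the
restriction sequence shows that $C_1$ can be replaced by
$C_1-\Gamma$. Thus $(\lceil M\rceil-C_1)\cdot\Gamma\leq 0$.

Let $C$ be obtained by subtracting from $C_1$ the part of
$\lceil M\rceil-M$ supported on $C_1$. It is effective, has the same
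support as $C_1$ and satisfies (1). The rest of $\lceil M\rceil-M$ is
effective and has no component in $C_1$. Hence
$(M-C)\cdot\Gamma\leq 0$ for all $\Gamma$ as above, and
\begin{equation}\label{e:obstruction}
(M-C)\cdot C\leq 0 .
\end{equation}
It follows that $(M-2C)^2\geq M^2>0$, while $(M-2C)\cdot P=P^2>0$. So
$M-2C$ lies in the positive cone and $(M-2C)\cdot L>0$, which gives
(2). Finally $(C-V)^2\leq d^2/\ell$ by the Hodge index theorem, and
\eqref{e:obstruction} reads $td-W\cdot V\leq(C-V)^2+V^2$. This proves
(3).
\end{proof}

Note that $td-d^2/\ell$ is an increasing function of $d$ for
$d\leq t\ell/2$.

\begin{corollary}\label{c:small}
If $-W^2\leq 9$, then $\Coh^1(X,\Kc_W(mL))=0$.
\end{corollary}

\begin{proof} Under (A) or (B) we have $t^2\ell\geq 16$ and
$t-1/\ell\geq 5/2$. If the group did not vanish, Lemma \ref{l:sakai}
and the negative definiteness of the exceptional curves would give
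$$\frac52\leq td-\frac{d^2}{\ell}\leq
\Big(V+\frac W2\Big)^2-\frac{W^2}{4}\leq\frac94 . \qedhere$$
\end{proof}

\subsection{Points of arbitrary multiplicity}
The following lemma bounds the discrepancy divisor of a point in
terms of $L$.

\begin{lemma}\label{l:nef}
For every $p\in X$ the divisor $\gamma L-B_0^p$ is nef on $Y_0$.
\end{lemma}

\begin{proof} Put $B=B_0^p$ and $A=\gamma L-B$. By \eqref{e:crepant},
\begin{equation}\label{e:adjoint}
A\equiv(\gamma-a)L+K_{Y_0}+\Theta,\qquad \Theta=D_0+B_0-B\geq 0 ,
\end{equation}
and $\gamma-a\geq 1$. We first check that $A\cdot\Gamma\geq 0$ for
every irreducible curve $\Gamma$ with $\Gamma^2<0$.

If $\Gamma$ is exceptional, $A\cdot\Gamma$ is either zero or equal to
$(K_{Y_0}+D_0)\cdot\Gamma\geq 0$. If $\Gamma$ is neither exceptional
nor contained in $D_0$, then $L\cdot\Gamma\geq 1$,
$K_{Y_0}\cdot\Gamma\geq-1$ and $\Theta\cdot\Gamma\geq 0$, so that
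\eqref{e:adjoint} applies.

Let now $\Gamma$ be a component of $D_0$, of genus $g_\Gamma$ and
$L$-degree $d$. The number $B\cdot\Gamma$ is the sum of the weights
of the branches at $p$ lying on $\Gamma$, and
$$B\cdot\Gamma\leq B_0\cdot\Gamma=ad+2-2g_\Gamma .$$
This is at most $\gamma d$ unless $\gamma=2$ and $d=1$. In that case
suppose that $B\cdot\Gamma>2$. By Lemma \ref{l:branches} the weights
at $p$ are equal to $1$, so that $B\cdot\Gamma=3$, $a=1$ and
$g_\Gamma=0$. Since $d=1$, the curve $\Gamma$ maps birationally onto
its image, which is then a triple line. But $a=1$ and $\gamma=2$
occur together only under (B), where triple lines are excluded.

If $A$ is not nef, it is negative on an extremal class $z$ of the
closed cone of curves. By Zariski decomposition, an extremal class is
either nef or a multiple of a curve of negative self-intersection.
By what precedes $z$ is nef, and \eqref{e:adjoint} gives
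$K_{Y_0}\cdot z<0$. By Mori's cone theorem and the classification of
extremal rays on surfaces \cite[Theorems 1.24 and 1.28]{KM}, either
$Y_0=\Pb^2$, or $Y_0$ is a $\Pb^1$-bundle and $z$ is a multiple of the
fiber. In the first case $B=0$. In the second, the only possible
negative curve is a single section. Then $B$ has degree at most $1$
on a fiber, whereas $L$ has degree at least $1$. In both cases
$A\cdot z\geq 0$, a contradiction.
\end{proof}

\begin{proposition}\label{p:vanishing}
Let $p\in X$ be a point which is not an elliptic point of
multiplicity two. Let $Y$ and $F$ be as in section \ref{s:local} and
put $W=2F-B_Y^p$. Then $\Coh^1(X,\Kc_W(mL))=0$.
\end{proposition}

\begin{proof} On the component under consideration we put
$$B=B_0^p,\qquad \beta=-B^2,\qquad \varepsilon=-q(F).$$
Proposition \ref{p:genus} and the remark preceding it give
$0\leq\varepsilon\leq 2$. Lemma \ref{l:nef} gives
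$(\gamma L-B)^2\geq 0$, that is, $\beta\leq\gamma^2\ell$.

Let $E_i$ be the total transforms on $Y$ of the exceptional curves of
the blow-ups that make up $\sigma$. Let $\mu_i\in\{0,1\}$ be the
multiplicity of the strict transform of $D_0$ at the $i$-th center.
Then $E_i\cdot E_j=-\delta_{ij}$ and
\begin{equation}\label{e:BY}
B_Y^p=\sigma^*B-\sum(1-\mu_i)E_i .
\end{equation}
Consequently, for an exceptional $\Q$-divisor
$U=\sigma^*U_0+\sum n_iE_i$ over $p$,
\begin{equation}\label{e:blowup}
q(U)=q_0(U_0)-\sum n_i(n_i+1-\mu_i).
\end{equation}
If the $n_i$ are integers, all the terms of the last sum are
nonnegative.

\medskip
{\it Claim 1.} One has $-W^2\leq\frac92\varepsilon+\beta$.

Write $F=\sigma^*F_0+\sum k_iE_i$. Since only base points have been
blown up, $k_i\geq 1$ for all $i$. Moreover $F_0\geq B$ and $-F_0$ is
nonnegative on the exceptional curves, so that $q_0(F_0)\leq 0$. By
\eqref{e:blowup}, the number of indices with $\mu_i=0$ is at most
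$\varepsilon/2$. Hence \eqref{e:BY} gives
$$-W^2=-4q(F)-(B_Y^p)^2\leq 4\varepsilon+\beta+\frac\varepsilon2 ,$$
which proves the claim.

\medskip
If $B=0$, the proposition now follows from Corollary \ref{c:small}.
If $B\neq 0$, Proposition \ref{p:genus} leaves two cases:
\begin{enumerate}
\item[(i)] $I\geq 2$, and then $t\geq 9/2$, $\gamma=2$ and
$\varepsilon\leq 2$;
\item[(ii)] $I=1$, and then $t\geq\gamma+1$, $\gamma\leq 3$ and
$\varepsilon=0$.
\end{enumerate}
By Claim 1 we have $-W^2\leq 9+4\ell$ in the first case and
$-W^2\leq\gamma^2\ell$ in the second. In both cases $-W^2<t^2\ell$.
Suppose that the group does not vanish, and let $C$, $d$ and $V$ be
given by Lemma \ref{l:sakai}.

\medskip
{\it Claim 2.} The following two inequalities hold:
\begin{equation}\label{e:two}
td-\frac{d^2}{\ell}\leq\varepsilon+\frac{\gamma^2\ell}{4},
\qquad\qquad
td-\frac{d^2}{\ell}<\varepsilon+\gamma d .
\end{equation}

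Put $U=V^p+F$ and $U_0=\sigma_*U$. Since $W$ lies over $p$, we have
$$W\cdot V+V^2\leq(2F-B_Y^p)\cdot V^p+(V^p)^2=q(U)-q(F).$$
The divisor $B_Y+W$ coincides with $2F$ over $p$. Thus the components
of $C$ with a fractional coefficient are contracted to other points
of $X$, and the numbers $U\cdot E_i=(C+F)\cdot E_i$ are integers. By
\eqref{e:blowup} and Lemma \ref{l:sakai},
\begin{equation}\label{e:key}
td-\frac{d^2}{\ell}\leq\varepsilon+q_0(U_0).
\end{equation}
We complete the square in $q_0(U_0)=U_0^2-B\cdot U_0$ in two ways.
First,
$$q_0(U_0)=\Big(U_0-\frac B2\Big)^2+\frac\beta4
\leq\frac{\gamma^2\ell}{4}.$$
Secondly, $B\cdot\sigma_*V^p=B\cdot\sigma_*C$, and so
$$q_0(U_0)=(U_0-B)^2+B\cdot(\sigma_*C+F_0-B).$$
The divisor $\sigma_*C+F_0-B$ is effective of $L$-degree $d$. By Lemma
\ref{l:nef} the last term is at most $\gamma d$. If $U_0\neq B$, the
first term is negative, and if $U_0=B$, then $q_0(U_0)=0$. Hence
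$q_0(U_0)<\gamma d$. Together with \eqref{e:key}, these two bounds
prove the claim.

\medskip
We now show that \eqref{e:two} is impossible. Suppose first that
$d\geq\ell$. Since $d<t\ell/2$, the left-hand side is at least
$(t-1)\ell$. The first inequality gives $\frac72\ell\leq 2+\ell$ in
case (i) and $\gamma\ell\leq\gamma^2\ell/4$ in case (ii), and both are
false.

Suppose next that $d<\ell$. Then the left-hand side is greater than
$(t-1)d$. In case (ii) this contradicts the second inequality. In
case (i) it gives $\frac72d<2+2d$, so that $d=1$. But then
$\ell\geq 2$, and the second inequality becomes
$4\leq t-1/\ell<4$. This contradiction finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}\label{ss:proof}
By Proposition \ref{p:curve}, a triple line prevents $4L$ from being
very ample. It remains to prove that, under (A) or (B), the map
$$\Coh^0(X,mL)\to\Coh^0(\xi,mL|_\xi)$$
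is surjective for every subscheme $\xi\subset X$ of length two.

We claim that there are a surface $Y$ and an exceptional
$\Q$-divisor $W$ such that
\begin{equation}\label{e:goal}
\Kc_W\subset\Ic_Z\cap\Ic_\xi,\qquad \Coh^1(X,\Kc_W(mL))=0 .
\end{equation}
There are three cases.

\medskip
1. {\it The subscheme $\xi$ consists of two distinct points.} Points
of $Z$ impose no condition on $\Ic_Z$, and the points outside $Z$ are
normal. Let $Y$ be the blow-up of $Y_0$ at the smooth points of $X$
in $\xi\setminus Z$. For $p\in\xi\setminus Z$ let $E$ be the reduced
exceptional curve over $p$, and put $W_p=E-B_Y^p$.

If $p$ is smooth, then $W_p=2E$ and $-W_p^2=4$. If $p$ is singular,
then $Y$ is the minimal resolution near $p$, so that
$K_Y\cdot W_p\geq 0$. As in \cite{KaM}, we get
$$-W_p^2=-(K_Y+E)\cdot E-K_Y\cdot W_p\leq 2\chi(\Oc_E)\leq 2 .$$
Let $W$ be the sum of the divisors $W_p$, which is zero if
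$\xi\subset Z$. Then $\Kc_W\subset\Ic_\xi$ and $-W^2\leq 8$, and
Corollary \ref{c:small} gives \eqref{e:goal}.

\medskip
2. {\it The subscheme $\xi$ is supported at an elliptic point $p$ of
multiplicity two.} Take $Y$ and $F$ as in section \ref{s:local} and
$W=2F$. By Proposition \ref{p:square} b), the stalk of $\Kc_W$ at $p$
is contained in $\mx^2$, hence in $\Ic_\xi$. Moreover $-W^2=4e=8$, so
that Corollary \ref{c:small} applies again.

\medskip
3. {\it The subscheme $\xi$ is supported at any other point $p$.}
Take $Y$ and $F$ as in section \ref{s:local} and $W=2F-B_Y^p$. The
inclusion follows from Proposition \ref{p:square} a), and the
vanishing is Proposition \ref{p:vanishing}.

\medskip
This proves the claim. Since $\Kc_W$ has finite colength in
$\Ic_{Z\cup\xi}=\Ic_Z\cap\Ic_\xi$, we deduce that
$\Coh^1(X,\Ic_{Z\cup\xi}(mL))=0$. Thus every section of $mL$ on
$Z\cup\xi$ extends to $X$.

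Now take a section of $mL$ on $\xi$. By Proposition \ref{p:curve},
its restriction to $Z\cap\xi$ extends to a section on $Z$. The exact
sequence
$$0\to\Oc_{Z\cup\xi}\to\Oc_Z\oplus\Oc_\xi\to\Oc_{Z\cap\xi}\to 0$$
shows that the two sections glue to a section on $Z\cup\xi$, and this
extends to $X$. Hence $mL$ is very ample. \hfill$\square$

\end{document}
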